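\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\sgn}{sgn}
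\newcommand{\uq}{\mathbf U}
\newcommand{\uqb}{\mathbf B}
\newcommand{\bM}{\mathbf M}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\mathsf m}
\newcommand{\sR}{\mathsf R}
\newcommand{\Ym}{Y^{-\Theta}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\title{The Quantum Cartan Decomposition and Its Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37; Secondary 33D80, 17B67}
\keywords{Quantum symmetric pairs, Cartan decomposition, Radial parts, Matrix-spherical functions, Parabolic Verma modules.}

\begin{document}
\begin{abstract}
Meereboer and Schl\"osser derive the difference equations of quantum matrix-spherical functions from a Cartan decomposition: in finite type, $K_hx\in\uqb\uq^0\uqb'$ for every $x\in\uq$ and generic $h$. We prove a sharp form of this theorem for all symmetrisable Kac--Moody types and arbitrary parameters on both sides. The decomposition is identified with a decomposition into parabolic Verma modules. It is therefore generically unique, and its singularities lie on restricted root hyperplanes and are given by an explicit determinant. We decide when $\uq=\uqb\uq^0\uqb'$, and we show that all exceptions disappear once one logarithm $H$ of a torus element is adjoined. In finite type we find the exact power of $H$ that is needed, and we bound the poles of all radial parts uniformly.
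\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Spherical functions of a symmetric pair $(G,K)$ can be studied on a torus because of the Cartan decomposition $G=KAK$. Its infinitesimal form goes back to Harish-Chandra and was worked out in detail by William~Casselman and Dragan~Mili\v{c}i\'c \cite{CM82}. For regular $a\in A$, every element of $U(\mathfrak g)$ lies in $\Ad(a^{-1})(U(\mathfrak k))\,U(\mathfrak a)\,U(\mathfrak k)$. The expression is unique up to moving $U(\mathfrak m)$ from one side to the other, and its coefficients have poles only where $a^{2\alpha}=1$ for a restricted root $\alpha$.

In the quantum symmetric pairs of Gail~Letzter \cite{Let99} and Stefan~Kolb \cite{Kol14}, the algebra $U(\mathfrak k)$ is replaced by a coideal subalgebra $\uqb$ of a quantum group $\uq$. Letzter \cite{Let04} constructed radial parts for zonal spherical functions, and Noud~Aldenhoven \cite{Ald15} gave a Cartan decomposition for coideals with simple generators. The strongest statement known to us is the second main theorem of Stein~Meereboer and Philip~Schl\"osser \cite[\S4]{MS25}: if $\uqb,\uqb'$ belong to the same Satake diagram of finite type and $x\in\uq$, then
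\begin{equation}\label{eq:MS}
K_hx\in\uqb\uq^0\uqb'\qquad\text{for all $h$ in a Zariski dense open set depending on $x$.}
\end{equation}
They deduce that matrix-spherical functions are determined on the torus, and that the associated matrix-valued polynomials satisfy $q$-difference equations. The same theorem supplies the radial parts in Schl\"osser's recent identification of zonal spherical functions \cite{Sch26}; see \cite{Han26} for type $\mathsf{FII}$.

The proof of \eqref{eq:MS} rotates a word in the generators cyclically and then divides by a scalar. It excludes hyperplanes orthogonal to arbitrary sums of positive restricted roots, gives no uniqueness, and says nothing about the excluded values. It also needs a minuscule property of the rank-one subdiagrams, which can fail in affine type. The purpose of this paper is to remove these four limitations.

\subsection{Main results}
Let $\uq$ be the quantum group of a symmetrisable Kac--Moody algebra over $k=\overline{\C(q)}$, with $\uq^0$ spanned by $K_h$, $h\in Y$. Fix a Satake diagram $(I_\bullet,\tau)$, possibly generalised, with involution $\Theta$. Let $\uqb=\uqb_{\bm c,\bm s}$ and $\uqb'=\uqb_{\bm c',\bm s'}$ be two of its coideal subalgebras. We may assume $Y=Y^\Theta\oplus\Ym$ (Remark~\ref{rem:lattice}). With $\bM=\uq_\bullet\uq^0_\Theta$ and $\bL=\uq_\bullet\uq^0$, the space $\uqb\uq^0\uqb'$ is the image of the multiplication map
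\[
\sm:\uqb\otimes_\bM\bL\otimes_\bM\uqb'\to\uq .
\]
Let $\zeta$ be a character of $Y$ with $\zeta(\alpha_i)^2=c_i'/c_i$ on white nodes and $\zeta(\alpha_j)=1$ on black nodes. For $g\in\Ym$, let $N_g$ be the parabolic Verma module induced from the one-dimensional $\bL$-module of weight $\zeta q^g$. Let $\bV^-\subset\uq^-$ be the quantum nilradical. Everything rests on the following exact description of $\sm$.

\begin{thmintro}[Theorem~\ref{thm:structure}]\label{thm:A}
The subspace $\bigoplus_{g\in\Ym}K_g\bV^-$ of $\uq$ has the structure of a $\uq$-module $\cT$ whose highest weight vectors are the multiples of the $K_g$. There are isomorphisms
\[
\uqb\otimes_\bM\bL\otimes_\bM\uqb'\cong\bigoplus_gN_g\otimes\uqb',\qquad\uq\cong\cT\otimes\uqb'
\]
that turn $\sm$ into $j\otimes\id$, where $j$ is the $\uq$-linear map sending the generator of $N_g$ to $K_g$.
\end{thmintro}

The singularities of $\sm$ are thus governed by the Shapovalov determinants $D_\beta$ of the $N_g$. Let $\cR_\circ^+$ be the set of positive roots outside the black subsystem. Proposition~\ref{prop:det} writes $D_\beta(\lambda)$ as an explicit product of powers of
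\begin{equation}\label{eq:delta}
\delta_{\alpha,n}(\lambda):=\lambda(\alpha)^2q^{2(\rho,\alpha)-n(\alpha,\alpha)}-1
\end{equation}
with $\alpha\in\cR^+_\circ$ and $n\ge1$. We obtain the quantum counterpart of the theorem of Casselman and Mili\v{c}i\'c.

\begin{thmintro}[Theorem~\ref{thm:regular}]\label{thm:B}
Every $x\in\uq$ has a unique radial part with rational coefficients. We have $K_hx\in\uqb\uq^0\uqb'$ for all $h$ outside finitely many affine hyperplanes orthogonal to restricted roots. More precisely, for $h\in\Ym$ and $\beta\in Q^+$,
\[
\bigoplus_\gamma K_{h-\gamma}\bV^-_{\gamma-\beta}\subset\sum_{g\le h}\uqb K_g\uqb'
\quad\Longleftrightarrow\quad
\prod_\gamma D_{\beta-\gamma}(\zeta q^{h-\gamma})\ne0,
\]
where $g,\gamma\in\Ym$ and $0\le\gamma\le\beta$.
\end{thmintro}

Next we decide when there are no exceptional values at all. Call $\alpha\in\cR_\circ^+$ \emph{resonant} if $\delta_{\alpha,n}(\zeta q^g)=0$ for some $n\ge1$ and $g\in\Ym$.

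\begin{thmintro}[Theorem~\ref{thm:global}]\label{thm:C}
The equality $\uq=\uqb\uq^0\uqb'$ holds if and only if $\sm$ is injective, and if and only if all $N_g$ are simple. In finite type, and for all quasi-split pairs, this happens exactly when no root is resonant. It never happens for $\uqb=\uqb'$.
\end{thmintro}

So in the most important case some singular values cannot be avoided. They can, however, be removed by a small enlargement of the torus. Adjoin to $\uq$ an element $H$ that commutes with $\bL$ and satisfies $[H,E_i]=E_i$ and $[H,F_i]=-F_i$ on white nodes. In finite type, let $\pi$ be the product of the positive black roots, viewed as a polynomial on $Y\otimes\Q$, and put
\begin{equation}\label{eq:o}
\cR(g):=\{\alpha\in\cR_\circ^+:\zeta(\alpha)^2q^{2(g,\alpha)}\in q^{(\alpha,\alpha)\Z}\},\qquad
o(g):=\frac1\pi\sum_{\alpha\in\cR(g)}\pi\circ s_\alpha .
\end{equation}
We will see that $o(g)$ is a non-negative integer.

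\begin{thmintro}[Theorem~\ref{thm:log}]\label{thm:D}
In every type and for all parameters, $\uq[H]=\uqb\,\uq^0[H]\,\uqb'$. In finite type,
\[
\uq\subset\sum_{l=0}^m\uqb\,\uq^0H^l\,\uqb'\quad\Longleftrightarrow\quad m\ge\max_{g\in\Ym}o(g).
\]
\end{thmintro}

For $\uqb=\uqb'$ the optimal power is the number of positive roots if the pair is quasi-split, it is $1$ in type $\mathsf{BII}_n$, and it is $2$ in type $\mathsf{DII}_n$. The proof also bounds the pole orders of all radial parts independently of $x$ (Proposition~\ref{prop:poles}). In particular, for a split pair of finite type, the $q$-difference equations satisfied on the torus by matrix-spherical functions of any $\uqb$-type have only simple poles.

Our arguments involve no classification of diagrams. They also avoid specialisation of $\uqb$-modules and complete reducibility over $\uqb$; see \cite{KM26} for the difficulties with both.

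\subsection{Structure}
Section~\ref{sec:qsp} fixes notation and compares the two coideals. Section~\ref{sec:verma} carries Jantzen's theory of parabolic Verma modules over to our setting. Theorem~\ref{thm:A} is proved in Section~\ref{sec:bimodule}, Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:cartan}, and Theorem~\ref{thm:D} in Section~\ref{sec:log}, which ends with the consequences for matrix-spherical functions. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:outlook} lists what remains open.

\section{Quantum Symmetric Pairs}\label{sec:qsp}
In this section we list the results that we quote and prove two preparatory lemmas.

\subsection{Quantum Groups}
Fix a consistent system of powers $q^x\in k$, $x\in\Q$. Let $(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix, symmetrised by positive integers $\epsilon_i$. Let $Y$ be a lattice with a non-degenerate symmetric $\Q$-valued form and linearly independent elements $\alpha_i$ such that $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$. In the notation of \cite{MS25}, we identify $\alpha_i$ with $\epsilon_ih_i$.

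Write $Q\supset Q^+$ for the root lattice and its positive cone, and $\le$ for the resulting order on $Y$. Let $\cR^+$ be the set of positive roots, real and imaginary, and let $m_\alpha$ be the multiplicity of $\alpha$. Choose $\rho\in Y\otimes\Q$ with $(\rho,\alpha_i)=\epsilon_i$.

The quantum group $\uq=\uq^-\uq^0\uq^+$ has generators $E_i,F_i,K_h$ and the relations of \cite{Lus10}, with $K_hE_i=q^{(h,\alpha_i)}E_iK_h$, $K_i=K_{\alpha_i}$, $q_i=q^{\epsilon_i}$ and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad\Delta(K_h)=K_h\otimes K_h .
\]
The homomorphism $\overline\Delta$ is defined by exchanging $K_i$ and $K_i^{-1}$ in the first two formulas. Put $\cP(\beta)=\dim\uq^+_\beta$; this is Kostant's partition function.

Weights are characters $\lambda:Y\to k^\times$, and a vector has weight $\lambda$ if $K_h$ acts on it by $\lambda(h)$. We write $q^\mu$ for the character $h\mapsto q^{(h,\mu)}$. The automorphism $\Ad(\lambda)$ multiplies $\uq_\beta$ by $\lambda(\beta)$. A module is \emph{locally bounded} if it is spanned by weight vectors, each killed by $\uq^+_\nu$ for all but finitely many $\nu$. We use \eqref{eq:delta} for all $\alpha\in\cR^+$ and $n\in\Z$. The sign $\doteq$ means equality up to an invertible regular function of $\lambda$.

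\begin{theorem}\label{thm:quoted}
\begin{enumerate}
\item \cite[4.1.2, 4.1.3]{Lus10} There is a formal sum $\sR=\sum_{\nu\in Q^+}\sR_\nu$, the inverse quasi $R$-matrix, with $\sR\Delta(x)=\overline\Delta(x)\sR$. Here $\sR_0=1\otimes1$, and $\sR_\nu\in\uq^-_{-\nu}\otimes\uq^+_\nu$ is the canonical tensor of a non-degenerate pairing.
\item \cite[\S6.1]{Lus10} There is a formal sum $\Omega=1+\sum_{\nu>0}\Omega_\nu$, with $\Omega_\nu\in\uq\uq_\nu^+$ of weight zero, such that $\Omega F_i=F_iK_i^2\Omega$ and $E_i\Omega=K_i^2\Omega E_i$ on locally bounded modules.
\item \cite[Theorem~4.1.16]{Jos95} The pairing $\uq^+_\beta\times\uq^-_{-\beta}\to k$ defined by the Verma module of highest weight $\lambda$ has determinant
\[
\doteq\prod_{\alpha\in\cR^+}\prod_{n\ge1}\delta_{\alpha,n}(\lambda)^{m_\alpha\cP(\beta-n\alpha)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Coideal Subalgebras}
Let $I_\bullet\subsetneq I$ be of finite type, with positive roots $\cR_\bullet^+$, root lattice $Q_\bullet$, Weyl group $W_\bullet$, longest element $w_\bullet$ and quantum group $\uq_\bullet\subset\uq$. Put $I_\circ=I\setminus I_\bullet$ and $\cR_\circ^+=\cR^+\setminus\cR_\bullet^+$. Let $\tau$ be an involutive diagram automorphism that agrees with $-w_\bullet$ on $I_\bullet$. We assume that $\tau$ and $W_\bullet$ act on $Y$ by isometries, and we set $\Theta=-w_\bullet\tau$ and $\tilde h=(h-\Theta h)/2$. The fixed lattice $Y^\Theta$ contains $Q_\bullet$ and all $\alpha_i-\alpha_{\tau(i)}$.

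Let $\uq^0_\Theta$ be the span of the $K_h$, $h\in Y^\Theta$. Define the subalgebras
\[
\bM=\uq_\bullet\uq^0_\Theta,\qquad\bL=\uq_\bullet\uq^0,\qquad\bP^\pm=\uq^\pm\bL .
\]
Fix a homomorphism $d:Y\to\Q$ with $d(Y^\Theta)=0$ and $d(\alpha_i)=1$ for $i\in I_\circ$. Since $I_\bullet$ is of finite type, $d$ takes each value on only finitely many roots. It is positive on $\cR^+_\circ$, so $\tilde\alpha\ne0$ for these roots.

\begin{notation}\label{not:words}
For a word $J=(i_1,\dots,i_r)$ in $I$ put $|J|=\sum\alpha_{i_t}$, $d(J)=d(|J|)$,
\[
F_J=F_{i_1}\cdots F_{i_r},\qquad E_J=E_{i_r}\cdots E_{i_1}.
\]
Fix a set $\cJ$ of words, containing the empty word, such that $\uq^-=\bigoplus_{J\in\cJ}F_J\uq_\bullet^-$ is a free right $\uq_\bullet^-$-module on the $F_J$. Then $\uq^+=\bigoplus_J\uq_\bullet^+E_J$. From now on $J$ and $J'$ range over $\cJ$. Define $y_J\in\uq^-_{-|J|}$ by
\[
\sR\equiv\sum_Jy_J\otimes E_J\quad\text{modulo}\quad\uq^-\otimes\sum_{j\in I_\bullet}E_j\uq^+ .
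\]
\end{notation}

The $y_J$ form a basis of the orthogonal complement $\bV^-$ of $\sum_{j\in I_\bullet}E_j\uq^+$ under the Drinfel'd pairing. This is the algebra of left coinvariants of the Hopf projection $\uq^-\uq^0\to\uq_\bullet^-\uq^0$. By Radford's theorem \cite{Rad85} (see \cite[\S2.2]{KY26}), multiplication $\bV^-\otimes\uq_\bullet^-\to\uq^-$ is bijective. This also gives the freeness used in Notation~\ref{not:words}, and
\[
\ch\bV^-=\sum_Je^{-|J|}=\prod_{\alpha\in\cR_\circ^+}(1-e^{-\alpha})^{-m_\alpha}.
\]

\begin{definition}\label{def:coideal}
Let $\bm c\in(k^\times)^{I_\circ}$ and $\bm s\in k^{I_\circ}$, with $s_i=0$ unless $\Theta\alpha_i=-\alpha_i$. With Lusztig's automorphism $T_{w_\bullet}=T''_{w_\bullet,1}$, put
\[
G_i=T_{w_\bullet}(E_{\tau(i)})K_i^{-1},\qquad B_i=F_i+c_iG_i+s_iK_i^{-1}\qquad(i\in I_\circ).
\]
Put $B_j=F_j$ for $j\in I_\bullet$ and $B_J=B_{i_1}\cdots B_{i_r}$. Let $\uqb_{\bm c,\bm s}$ be generated by $\bM$ and the $B_i$. We consider those parameters for which
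\begin{equation}\label{eq:PBW}
(B_J)_{J\in\cJ}\text{ is a basis of $\uqb_{\bm c,\bm s}$ as a right $\bM$-module.}
\end{equation}
\end{definition}

By \cite[Proposition~6.2]{Kol14}, \eqref{eq:PBW} holds for every admissible pair and all parameters in Kolb's set $\mathcal C\times\mathcal S$. This includes every coideal considered in \cite{MS25}. For generalised Satake diagrams, see \cite{RV20,KY21}.

Since $T_{w_\bullet}(E_i)\in\ad(\uq_\bullet^+)(E_i)$ by \cite[Lemma~3.5]{Kol14}, we have for $i\in I_\circ$
\begin{equation}\label{eq:coproduct}
\Delta(B_i)\in1\otimes F_i+B_i\otimes K_i^{-1}+c_iK_{w_\bullet\alpha_{\tau(i)}-\alpha_i}\otimes G_i+\sum_{j\in I_\bullet}E_j\bM\otimes\uq^+\uq^0 .
\end{equation}
In particular $\uqb_{\bm c,\bm s}$ is a right coideal. We fix $\uqb=\uqb_{\bm c,\bm s}$ and $\uqb'=\uqb_{\bm c',\bm s'}$, with generators $B_i$ and $B_i'$.

\begin{remark}\label{rem:lattice}
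We assume from now on that $Y=Y^\Theta\oplus\Ym$. To achieve this, replace $Y$ by $Y+\frac12Y^\Theta$, whose anti-invariant part is $\{\tilde h:h\in Y\}$. The new $\uq$ is the direct sum of the $\uq K_t$ with $t\in\frac12Y^\Theta/Y^\Theta$, and each $K_t$ normalises $\uqb$ and $\uqb'$. So the new $\sm$ is a direct sum of translates of the old one. Injectivity, surjectivity and membership in $\uqb\uq^0\uqb'$ or $\sum_{l\le m}\uqb\uq^0H^l\uqb'$ are unaffected. The letters $g,g'$ always denote elements of $\Ym$.
\end{remark}

We need two forms of the quantum Iwasawa decomposition, cf.\ \cite[\S6]{Kol14}. They apply equally to $\uqb'$.

\begin{lemma}\label{lem:iwasawa}
\begin{enumerate}
\item Multiplication $\uqb\otimes_\bM\bP^+\to\uq$ is bijective.
\item The elements $K_gy_J$ form a basis of $\uq$ as a right $\uqb$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The $F_J$ form a basis of $\uq$ as a right $\bP^+$-module, and $B_J-F_J\in\sum_{d(J')<d(J)}F_{J'}\bP^+$. So the $B_J$ form a basis too, and we apply \eqref{eq:PBW}.

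(ii) Grade $\uq$ by giving $\uq_\beta$ the degree $d(\beta)$. Let $\mathbf G=\bigoplus_n\mathbf G_n$ be the graded subalgebra generated by $\bM$ and the $G_i$. The automorphism $T_{w_\bullet}$ preserves $\bM$ and $\bP^-$, and it sends $E_{\tau(i)}K_{\tau(i)}^{-1}$ to $G_iK_h$ with $h\in Y^\Theta$. By the triangular decomposition, the elements $G_J:=T_{w_\bullet}(E_JK_{-|J|})$ form a left $\bM$-basis of $\mathbf G$ and a left $\bP^-$-basis of $\uq$. Likewise, $\mathbf G_n$ is a free right $\bM$-module of finite rank $\#\{J:d(J)=n\}$.

Let $\uqb_{\le n}=\bigoplus_{d(J)\le n}B_J\bM$. The lowest component of $\sum B_Jm_J$ is $\sum F_Jm_J$, summed over those occurring $J$ for which $d(J)$ is maximal. Hence $\uqb_{\le n}$ contains every product of elements of $\bM$ and at most $n$ generators $B_i$, $i\in I_\circ$. Taking the component of degree $n$ therefore gives a surjective bimodule map $\uqb_{\le n}/\uqb_{\le n-1}\to\mathbf G_n$. Both sides are free right modules of the same finite rank over the Noetherian ring $\bM$, so the map is bijective.

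Lift $G_J$ to $b_J\in\uqb_{\le d(J)}$. The $b_J$ form a left $\bM$-basis of $\uqb$. Since $b_J-G_J\in\sum_{d(J')<d(J)}\bP^-G_{J'}$, they also form a left $\bP^-$-basis of $\uq$. Thus $\bP^-\otimes_\bM\uqb\cong\uq$. Finally, the $K_gy_J$ form a right $\bM$-basis of $\bP^-=\bV^-\bL$.
\end{proof}

Fix a character $\zeta$ of $Y$ such that $\zeta_i:=\zeta(\alpha_i)$ satisfies $\zeta_i^2=c_i'/c_i$ for $i\in I_\circ$ and $\zeta_j=1$ for $j\in I_\bullet$. The next lemma combines two known devices: twisting a coideal by a character \cite[\S3.5]{DK19}, and embedding it in a graded version of $\uq$ \cite{Let04,KY26,Sch26}.

\begin{lemma}\label{lem:iota}
There is an algebra isomorphism $\iota:\uqb'\to\uqb$ that fixes $\uq_\bullet$ and satisfies $\iota(B_i')=\zeta_iB_i$ and $\iota(K_h)=\zeta(h)K_h$ for $h\in Y^\Theta$. With the counit $\epsilon$ and the character $\chi:=\epsilon\circ\iota$ of $\uqb'$,
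\begin{equation}\label{eq:iota}
\iota(b)=\chi(b_{(1)})\Ad(\zeta^{-1})(b_{(2)})\qquad(b\in\uqb').
\end{equation}
\end{lemma}
\begin{proof}
Filter $\uq$ by giving $\uq^-K_h\uq_\nu^+$ the degree $d(h+\nu)$. In the associated graded algebra only one kind of relation changes: for $i\in I_\circ$ we get $[E_i,F_i]=K_i/(q_i-q_i^{-1})$. This algebra therefore has the automorphism
\[
E_i\mapsto E_i,\qquad F_i\mapsto\zeta_iF_i,\qquad K_h\mapsto\zeta(h)K_h .
\]
The algebra $\uqb$ lies in filtration degree $\le0$, so it maps homomorphically to the graded piece of degree $0$. This map is injective, because the lowest component $\sum F_Jm_J$ from the previous proof survives. Its image is generated by $\bM$ and the $F_i+c_iG_i$. The same holds for $\uqb'$, and the automorphism sends $F_i+c_i'G_i$ to $\zeta_i(F_i+c_iG_i)$. This gives $\iota$.

Both sides of \eqref{eq:iota} are algebra homomorphisms, and they agree on $\bM$. We have $\chi(B_i')=\zeta_is_i$. So by \eqref{eq:coproduct}, the right side sends $B_i'$ to $\zeta_iF_i+\zeta_is_iK_i^{-1}+\zeta_i^{-1}c_i'G_i=\zeta_iB_i$.
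\end{proof}

\section{Parabolic Verma Modules}\label{sec:verma}
This section is independent of the coideals. The determinant formula and the sum formula below are quantum versions of results of Jantzen \cite{Jan77}; see \cite{GK07} for Kac--Moody algebras. We deduce them from Theorem~\ref{thm:quoted}(iii).

\subsection{The Determinant}
Let $Z$ be an $\bL$-weight module with finite-dimensional weight spaces, and let $E_i$, $i\in I_\circ$, act on it by zero. Put $\Ind Z=\uq\otimes_{\bP^+}Z=\bigoplus_JF_J\otimes Z$, and let $\pr$ be the projection onto $1\otimes Z$. It is $\bL$-linear and kills $F_i\Ind Z$ for $i\in I_\circ$. The \emph{Shapovalov operator}
\[
S(v):=\sum_JF_J\otimes\pr(E_Jv)
\]
preserves the weight spaces of $\Ind Z$. It is given by a $\cJ\times\cJ$ matrix with entries in $\bL$ that does not depend on $Z$.

Call a weight $\lambda$ \emph{scalar} if it is trivial on $Q_\bullet$. It then defines a one-dimensional $\bL$-module $k_\lambda$. For $I_\bullet$-dominant $\mu\in Q$, let $L_\bullet(\mu)$ be the simple $\bL$-module of highest weight $q^\mu$. Put
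\[
N(\lambda,\mu)=\Ind(k_\lambda\otimes L_\bullet(\mu)),\qquad N(\lambda)=N(\lambda,0).
\]
In formal characters we record the weight $\lambda q^\nu$ as $e^\nu$. For any $\mu\in Q$, define the virtual character
\[
\ch_\bullet(\mu)=\sum_{w\in W_\bullet}\sgn(w)e^{w(\mu+\rho)}\Big/\sum_{w\in W_\bullet}\sgn(w)e^{w\rho}.
\]
Its dimension is $\pi(\mu+\rho)/\pi(\rho)$, where $\pi(x)=\prod_{\gamma\in\cR_\bullet^+}(x,\gamma)$. Finally, let $S_\beta(\lambda)$ be the matrix of $S$ on the weight space of $N(\lambda)$ with basis $(F_J\otimes1)_{|J|=\beta}$, and put $D_\beta(\lambda)=\det S_\beta(\lambda)$.

\begin{proposition}\label{prop:det}
As a function of the scalar weight $\lambda$, the determinant of $S$ on the weight space $\lambda q^\nu$ of $N(\lambda,\mu)$ is
\[
\doteq\prod_{\alpha\in\cR_\circ^+}\prod_{n\ge1}\delta_{\alpha,n}(\lambda q^\mu)^{e(\alpha,n)},
\]
where $e(\alpha,n)$ is the coefficient of $e^\nu$ in $m_\alpha\ch_\bullet(\mu-n\alpha)\ch\bV^-$. In particular,
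\[
D_\beta(\lambda)\doteq\prod_{\alpha\in\cR_\circ^+}\prod_{n\ge1}\delta_{\alpha,n}(\lambda)^{m_\alpha\sum_{w\in W_\bullet}\sgn(w)\cP(\beta-\rho+w(\rho-n\alpha))},
\]
and only the finitely many pairs with $n\,d(\alpha)\le d(\beta)$ contribute.
\end{proposition}
\begin{proof}
First let $Z$ be the Verma module of $\bL$ with an arbitrary highest weight $\lambda'$. Then $\Ind Z$ is the Verma module of $\uq$. For $x\in\uq_\bullet^+$, the highest weight coefficient of $xE_Jv$ is that of $x\pr(E_Jv)$. So the determinant in Theorem~\ref{thm:quoted}(iii) is $\det S$ times the product over $J$ of the corresponding determinants for $\bL$ in degree $\beta-|J|$. Since $\ch\uq^-=\ch\bV^-\ch\uq_\bullet^-$, the latter product consists exactly of the factors with $\alpha\in\cR_\bullet^+$. Hence, on the weight space $\lambda'q^{-\beta}$,
\[
\det S\doteq\prod_{\alpha\in\cR_\circ^+}\prod_{n\ge1}\delta_{\alpha,n}(\lambda')^{m_\alpha\cP(\beta-n\alpha)}.
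\]
Take $\lambda'=\lambda q^{w\cdot\mu}$, where $w\cdot\mu=w(\mu+\rho)-\rho$. This is a nonzero function of the scalar weight $\lambda$.

Because $S$ has entries in $\bL$, its determinant on a fixed weight space is multiplicative in short exact sequences of $\bL$-modules. Verma modules of $\bL$ have finite length. By Weyl's formula, the class of $L_\bullet(\mu)$ is the alternating sum of the classes of those with highest weights $q^{w\cdot\mu}$. We tensor with $k_\lambda$ and take the alternating product of the determinants. The claim follows since $W_\bullet$ permutes $\cR_\circ^+$, preserving multiplicities, and $\delta_{w\alpha,n}(\lambda q^{w\cdot\mu})=\delta_{\alpha,n}(\lambda q^\mu)$.
\end{proof}

\subsection{The Jantzen Filtration}
\begin{definition}
A \emph{deformation} consists of a discrete valuation ring $\cO\supset k$, with uniformiser $u$, and a scalar weight $\lambda:Y\to\cO^\times$ such that $\lambda(\alpha)^2-c$ has valuation at most $1$ for all $\alpha\in\cR_\circ^+$ and $c\in k^\times$. We write $\lambda_0$ for its reduction modulo $u$.
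\end{definition}

For example, a scalar weight $\lambda_0$ over $k$ has the deformation $h\mapsto\lambda_0(h)e^{ud(h)}$ over $k[[u]]$.

Given a deformation, let $N^i\subset N(\lambda_0,\mu)$ be the reduction of the set of $v\in N(\lambda,\mu)$ for which $u^i$ divides $S(v)$. Since $\uq=\bigoplus_J\bP^-E_J$, this condition says that $u^i$ divides all of $\pr(\uq v)$. So the $N^i$ are submodules, and $N^1=\ker S$ is the maximal proper submodule. Put $S$ in Smith normal form on each weight space. We see that $N^i\ne0$, for $i\ge1$, if and only if $S^{-1}$ has a pole of order at least $i$. By Proposition~\ref{prop:det} we also get
\begin{equation}\label{eq:sum}
\sum_{i\ge1}\ch N^i=\sum_{\substack{\alpha\in\cR_\circ^+,\ n\ge1\\\delta_{\alpha,n}(\lambda_0q^\mu)=0}}m_\alpha\ch_\bullet(\mu-n\alpha)\ch\bV^- .
\end{equation}

\begin{notation}
Put $\sigma^\pm(\lambda_0)=\sum m_\alpha\ch_\bullet(-n\alpha)$, summed over all $\alpha\in\cR_\circ^+$ and $\pm n\ge1$ with $\delta_{\alpha,n}(\lambda_0)=0$.
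\end{notation}

By \eqref{eq:sum}, $N(\lambda_0)$ is simple if and only if $\sigma^+(\lambda_0)=0$. In finite type the dimensions of $\sigma^\pm$ carry more information. Part (ii) of the next lemma uses the symmetry of Jantzen coefficients, which is known for Lie algebras, cf.\ \cite{XZ20}.

\begin{lemma}\label{lem:jantzen}
Let $I$ be of finite type and let $\lambda$ be a deformation.
\begin{enumerate}
\item The largest pole order among the matrices $S_\beta(\lambda)^{-1}$, $\beta\in Q^+$, is $\dim\sigma^+(\lambda_0)$.
\item We have $\dim\sigma^-(\lambda_0)\ge0$. If equality holds, then the simple module $L(\lambda_0)$ of highest weight $\lambda_0$ is not a composition factor of any $N(\lambda_0,\mu)$ with $\mu>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $r(t)=\#\{J:d(J)\le t\}$. It is asymptotic to a positive multiple of $t^{\#\cR_\circ^+}$, so $r(t-t_0)/r(t)\to1$ for fixed $t_0$. In \eqref{eq:sum} with $\mu=0$, add the coefficients of all $e^\nu$ with $d(\nu)\ge-t$, divide by $r(t)$, and let $t\to\infty$. The right side tends to $\dim\sigma^+(\lambda_0)$.

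The module $N(\lambda_0)$ is free of rank one over the domain $\bV^-$. So a nonzero $N^i$ contains a shifted copy of $\bV^-$, and it contributes between $r(t-t_0)$ and $r(t)$ for some $t_0$. The left side therefore tends to the number of $i\ge1$ with $N^i\ne0$.

(ii) Consider the deformation $\lambda^*=\lambda^{-1}q^{-\rho-w_\bullet\rho}$. We have $\delta_{\alpha,n}(\lambda_0^*)=0$ if and only if $\delta_{w_\bullet\alpha,-n}(\lambda_0)=0$. The dual of $\ch_\bullet(\mu)$ is $\ch_\bullet(-w_\bullet\mu)$, so $\sigma^-(\lambda_0)$ is the dual of $\sigma^+(\lambda_0^*)$. By (i), its dimension is non-negative. If the dimension is zero, then $N(\lambda_0^*)$ is simple and $\sigma^-(\lambda_0)=0$.

Now let $\mu>0$ be minimal such that $L(\lambda_0)$ occurs in $N(\lambda_0,\mu)$. It then occurs in $N^1$. The right side of \eqref{eq:sum} is an integer combination of the $\ch N(\lambda_0,\nu)$ with $\nu<\mu$. By minimality, the coefficient for $\nu=0$ is positive. This coefficient is $\sum\sgn(w)$, summed over the triples $(\alpha,n,w)$ with
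\[
n\ge1,\qquad\mu+\rho-n\alpha=w\rho,\qquad\delta_{\alpha,n}(\lambda_0q^\mu)=0 .
\]
With $\alpha'=w^{-1}\alpha$, the two equations read $\rho+n\alpha'=w^{-1}(\mu+\rho)$ and $\delta_{\alpha',-n}(\lambda_0)=0$. So the same sum is the coefficient of $\ch_\bullet(\mu)$ in $\sigma^-(\lambda_0)$, and $\sigma^-(\lambda_0)\ne0$.
\end{proof}

\section{The Quantum Group as a Bimodule}\label{sec:bimodule}
In this section we prove Theorem~\ref{thm:A}. The module $\cT$ is modelled on the functions on the open Borel orbit of a symmetric variety, and it is mapped into $\uq$ by the $L$-operator of Faddeev, Reshetikhin and Takhtajan. Related uses of the $R$-matrix appear in De~Commer's doubles of coideals \cite{DC24} and in the formula of Kolb and Yakimov for the tensor quasi $K$-matrix \cite{KY26}.

\subsection{A Module of Equivariant Functionals}
\begin{definition}
Consider the functionals $f\in\uq^*$ with $f(bx)=\chi(b)f(x)$ for $b\in\uqb'$, $x\in\uq$. Let $\uq$ act on them by $(yf)(x)=f(xy)$. For $\mu\in Y$, let $\cT_\mu$ consist of those of weight $\zeta q^\mu$ that are killed by $\uq_\nu^+$ for all but finitely many $\nu$. Then $\cT:=\bigoplus_\mu\cT_\mu$ is a locally bounded $\uq$-module.
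\end{definition}

\begin{lemma}\label{lem:basis}
The module $\cT$ has a basis $(f_{g,J})$ determined by $f_{g,J}\in\cT_{g-|J|}$ and $f_{g,J}(E_{J'})=\delta_{J,J'}$. Its highest weight vectors are the multiples of the $f_g:=f_{g,\emptyset}$, and $F_jf_g=0$ for $j\in I_\bullet$. Moreover,
\begin{equation}\label{eq:triangular}
F_Jf_g\in\sum_{|J'|=|J|}S_{|J|}(\zeta q^g)_{J',J}\,f_{g,J'}+\sum_{g'<g}\sum_{J'}k\,f_{g',J'} .
\end{equation}
\end{lemma}
\begin{proof}
We have $\bP^+=\bigoplus_{g,J}\bM K_gE_J$. By Lemma~\ref{lem:iwasawa}(i), an equivariant functional is freely determined by its values on the $K_gE_J$. It has weight $\zeta q^\mu$ if and only if
\[
f(K_hE_J)=\zeta(h)q^{(h,\mu+|J|)}f(E_J)\qquad\text{for all }h\in Y\text{ and all }J.
\]
For $h\in Y^\Theta$ the left side is $\zeta(h)f(E_J)$. So $f(E_J)$ must vanish unless $\mu+|J|\in\Ym$, and it is otherwise arbitrary. As $f$ kills $E_j\uq^+$ for $j\in I_\bullet$, local boundedness means that almost all $f(E_J)$ vanish. This gives the basis.

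A weight vector is killed by all $E_i$ exactly when it vanishes on $\uq_\nu^+$ for all $\nu>0$. So the highest weight vectors are as claimed. For $j\in I_\bullet$ we have $K_jf_g=f_g$, so $F_jf_g$ is killed by all $E_i$. It is zero because $g-\alpha_j\notin\Ym$.

Finally, $(F_Jf_g)(E_{J'})=(E_{J'}F_Jf_g)(1)$. This vanishes unless $|J'|\le|J|$, and for $|J'|=|J|$ it is the entry of the Shapovalov matrix.
\end{proof}

Put $N_g=N(\zeta q^g)$, with generator $v_g$. By Lemma~\ref{lem:basis} there is a $\uq$-linear map
\[
j:\bigoplus_gN_g\to\cT,\qquad v_g\mapsto f_g .
\]

\subsection{The $L$-Operator}
Define a linear map $\ell:\cT\to\uq$ by $\ell(f_{g,J})=K_gy_J$.

\begin{proposition}\label{prop:key}
For $b\in\uqb'$ and $f\in\cT$ we have $\iota(b)\,\ell(f)=\ell(b_{(2)}f)\,b_{(1)}$.
\end{proposition}
\begin{proof}
Let $\uq\otimes\uq$ act on $\uq\otimes\cT$, by left multiplication in the first factor. Since $\cT$ is locally bounded, $\sR$ acts too. Define $\kappa(x\otimes f)=K_\mu x\otimes f$ for $f\in\cT_\mu$. Then $\kappa$ commutes with $K_h\otimes K_h$, and
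\begin{alignat*}{2}
\kappa(E_i\otimes1)&=\zeta_i^{-1}(E_i\otimes K_i)\kappa,\qquad&\kappa(K_i^{-1}\otimes E_i)&=(1\otimes E_i)\kappa,\\
\kappa(F_i\otimes K_i)&=\zeta_i(F_i\otimes1)\kappa,&\kappa(1\otimes F_i)&=(K_i^{-1}\otimes F_i)\kappa .
\end{alignat*}
Together with Theorem~\ref{thm:quoted}(i), this gives
\begin{equation}\label{eq:R}
\kappa\sR\,(b_{(1)}\otimes b_{(2)})=\big(\Ad(\zeta^{-1})(b_{(2)})\otimes b_{(1)}\big)\,\kappa\sR .
\end{equation}
Let $\phi(f)=f(1)$, so that $\phi(bf)=\chi(b)\phi(f)$ for $b\in\uqb'$. For $f\in\cT_\mu$, the definition of $y_J$ shows that
\[
(\id\otimes\phi)\kappa\sR(x\otimes f)=\sum_Jf(E_J)K_{\mu+|J|}y_Jx=\ell(f)x .
\]
Apply \eqref{eq:R} to $1\otimes f$ and then apply $\id\otimes\phi$. The left side becomes $\ell(b_{(2)}f)b_{(1)}$. Since $b_{(1)}\in\uqb'$, the right side becomes $\chi(b_{(1)})\Ad(\zeta^{-1})(b_{(2)})\ell(f)$, which is $\iota(b)\ell(f)$ by \eqref{eq:iota}.
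\end{proof}

The elements $K_g$ are central in $\bL$ and form a basis of $\bL$ over $\bM$. So the domain of $\sm$ is a free right $\uqb'$-module on the elements $B_J\otimes K_g\otimes1$. Note that $\iota(B_J')=\zeta(|J|)B_J$.

\begin{theorem}\label{thm:structure}
The maps
\begin{alignat*}{2}
\Psi&:\uqb\otimes_\bM\bL\otimes_\bM\uqb'\to\bigoplus_gN_g\otimes\uqb',\qquad&\iota(B_J')\otimes K_g\otimes b&\mapsto(B_J')_{(2)}v_g\otimes(B_J')_{(1)}b,\\
\Lambda&:\cT\otimes\uqb'\to\uq,&f\otimes b&\mapsto\ell(f)b
\end{alignat*}
are bijective, and $\sm=\Lambda\circ(j\otimes\id)\circ\Psi$. In particular,
\[
\uqb K_g\uqb'=\ell(\uq f_g)\uqb',\qquad\ker\sm\cong\ker j\otimes\uqb',\qquad\uq/\uqb\uq^0\uqb'\cong\Big(\cT\big/\sum_g\uq f_g\Big)\otimes\uqb' .
\]
\end{theorem}
\begin{proof}
The map $\Lambda$ is bijective by Lemma~\ref{lem:iwasawa}(ii). For every $i\in I$ we have $\Delta(B_i')\in1\otimes F_i+\uqb'\otimes\uq^+\uq^0$. So $\Psi$ sends $\iota(B_J')\otimes K_g\otimes1$ to $F_Jv_g\otimes1$ plus terms $F_{J'}v_g\otimes b$ in which $J'$ is shorter than $J$. Thus $\Psi$ is unitriangular on each summand, and hence bijective. The factorisation of $\sm$ is Proposition~\ref{prop:key} for $f=f_g$.
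\end{proof}

\subsection{Variation over the Torus}\label{sec:variation}
Let $A=\Hom(Y/Y^\Theta,k^\times)$, an algebraic torus. For $a\in A$, the algebra $\Ad(a^{-1})(\uqb)$ is again of the form in Definition~\ref{def:coideal}, with parameters $a(\alpha_i)^{-2}c_i$ and $a(\alpha_i)^{-1}s_i$. Replacing $\uqb$ by it replaces $\zeta$ by $\zeta a$ and $\iota$ by $\Ad(a^{-1})\circ\iota$, and leaves $\chi$ unchanged. The multiplication map becomes
\[
\sm_a(B_J\otimes K_g\otimes b)=\Ad(a^{-1})(B_J)K_gb .
\]
In the basis $(f_{g,J})$, each $x\in\uq$ acts on the corresponding module $\cT$ by a column-finite matrix over $k[A]$. Indeed, write $E_{J'}x=\sum bE_JK_h$ with $b\in\uqb'$. For $f\in\cT_\mu$ we then have $(xf)(E_{J'})=\sum\chi(b)f(E_J)(\zeta aq^\mu)(h)$.

It follows that $j$ is regular in $a$. So are $\Psi$ and $\Psi^{-1}$, by unitriangularity, while $\Lambda$ is constant. Therefore the module $\cT$, formula \eqref{eq:triangular} and Theorem~\ref{thm:structure} extend to points $a$ with values in any commutative $k$-algebra. We will use the generic point of $A$, the local rings of hypersurfaces, and the point $a=e^{ud}$ over $k[[u]]$.

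Finally, define the \emph{Casimir operator} $C$ on $\cT_\mu$ by
\[
C=\omega(\mu)\Omega,\qquad\omega(\mu):=(\zeta a)(\mu)^2q^{(\mu,\mu+2\rho)} .
\]
The element $K_i^2$ acts on $\cT_\mu$ by $\omega(\mu)/\omega(\mu-\alpha_i)$. So $C$ commutes with $\uq$ by Theorem~\ref{thm:quoted}(ii), and it acts on $\uq f_g$ by $\omega(g)$. It is also regular in $a$.

\section{Cartan Decomposition}\label{sec:cartan}
We now read off the regular values, and then decide when all values are regular.

\subsection{Regular Values}
\begin{theorem}\label{thm:regular}
\begin{enumerate}
\item For $x\in\uq$ there are unique $r^x_{J,g}\in k(A)\otimes\uqb'$, almost all zero, such that
\begin{equation}\label{eq:radial}
x=\sum_{J,g}\Ad(a^{-1})(B_J)\,K_g\,r^x_{J,g}(a).
\end{equation}
Their denominators can be taken to be products of functions $\delta_{\alpha,n}(\zeta aq^{g'})$ with $\alpha\in\cR_\circ^+$.
\item We have $K_hx\in\uqb\uq^0\uqb'$ for all $h\in Y$ outside finitely many hyperplanes $(h,\tilde\alpha)=\mathrm{const}$ with $\alpha\in\cR_\circ^+$.
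\item Let $h\in\Ym$ and $\beta\in Q^+$, and let $\gamma\in\Ym$ range over $0\le\gamma\le\beta$. The space $\bigoplus_\gamma K_{h-\gamma}\bV^-_{\gamma-\beta}$ lies in $\sum_{g\le h}\uqb K_g\uqb'$ if and only if $\prod_\gamma D_{\beta-\gamma}(\zeta q^{h-\gamma})\ne0$.
\item Every irreducible component of $\{a\in A:D_\beta(\zeta a)=0\}$ is a pole of some $r^x_{J,0}$ with $x\in\bV^-_{-\beta}$.
\end{enumerate}
\end{theorem}
We call \eqref{eq:radial} the \emph{radial part} of $x$.
\begin{proof}
By \eqref{eq:triangular}, $j$ restricts to a map of finite-dimensional spaces
\begin{equation}\label{eq:block}
\operatorname{span}\{F_Jv_g\}\to\operatorname{span}\{f_{g,J}\},\qquad\text{where }g\le h,\quad g-|J|=h-\beta .
\end{equation}
It is block triangular, and its diagonal blocks are the $S_{\beta-\gamma}(\zeta aq^{h-\gamma})$.

(i) For $\alpha\in\cR_\circ^+$ the function $a\mapsto a(\alpha)$ is not constant. So by Proposition~\ref{prop:det} all maps \eqref{eq:block} are invertible over $k(A)$, with denominators as stated. By triangularity $j$ is bijective over $k(A)$. Now apply Theorem~\ref{thm:structure}.

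(ii) As $K_{h-\tilde h}\in\uqb$, we may assume $h\in\Ym$. If no denominator vanishes at $a=q^h$, then \eqref{eq:radial} gives
\begin{equation}\label{eq:Khx}
K_hx=\sum_{J,g}B_JK_{h+g}\,r^x_{J,g}(q^h).
\end{equation}
Each equation $\delta_{\alpha,n}(\zeta q^{h+g'})=0$ either has no solution or fixes the value of $(h,\tilde\alpha)$.

(iii) Take $a=1$. The space in question is the image under $\ell$ of the target of \eqref{eq:block}. By Theorem~\ref{thm:structure}, the inclusion holds exactly when \eqref{eq:block} is surjective.

(iv) The matrix $S_\beta(\zeta a)^{-1}$ has a pole along such a component, because its determinant does. By triangularity, its columns are the $N_0$-components of the $j^{-1}(f_{0,J})$ with $|J|=\beta$. Since $\Psi$ is regular, the radial part of some $y_J$ has a pole there.
\end{proof}

\subsection{The Global Decomposition}
A singular block in \eqref{eq:block} does not by itself prevent $j$ from being surjective, since the missing vectors might come from some $N_g$ with $g\not\le h$. The Casimir operator lets us deal with this.

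\begin{lemma}\label{lem:jordan}
If $C$ is diagonalisable on $\cT$, then every $\uq f_g$ is simple.
\end{lemma}
\begin{proof}
Every nonzero submodule of $\cT$ contains a highest weight vector. So if $\uq f_g$ is not simple, then $yf_g=f_{g'}$ for some $g'<g$ and $y\in\uq^-_{g'-g}$. At $a=e^{ud}$ we get $yf_g=f_{g'}+uf$ with $f\in k[[u]]\otimes\cT$. Applying $C-\omega(g)$ gives
\[
u\,(C-\omega(g))f=(\omega(g)-\omega(g'))f_{g'} .
\]
Hence $\omega(g)$ and $\omega(g')$ have the same constant term $\omega_0$. Divide by $u$ and put $u=0$. We obtain
\[
(C-\omega_0)f|_{u=0}=2d(g-g')\,\omega_0f_{g'},\qquad(C-\omega_0)f_{g'}=0 .
\]
Here $d(g-g')>0$, since $g-g'$ is a nonzero element of $Q^+\cap\Ym$. So $C$ has a non-trivial Jordan block.
\end{proof}

\begin{theorem}\label{thm:global}
The following are equivalent:
\begin{enumerate}
\item $\uq=\uqb\uq^0\uqb'$;
\item $\sm$ is injective;
\item every $N_g$ is simple;
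\item $\sigma^+(\zeta q^g)=0$ for every $g\in\Ym$.
\end{enumerate}
They hold if no root is resonant. They fail if a real root is resonant, and in particular if $\bm c=\bm c'$. If $I_\bullet=\emptyset$, they fail as soon as any root is resonant.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:structure}, (i) says that $j$ is surjective and (ii) says that $j$ is injective. Statements (iii) and (iv) are equivalent by \eqref{eq:sum}. If (iii) holds, all $S_\beta(\zeta q^g)$ are invertible, and $j$ is bijective by \eqref{eq:triangular}.

Suppose that $N_g$ is not simple. It contains a highest weight vector $v$ of smaller weight than $v_g$. Then $j(v)$ is zero or a multiple of $f_{g'}=j(v_{g'})$ with $g'<g$. So (ii) implies (iii).

Assume (i). Then $\cT=\sum_g\uq f_g$, so $C$ is diagonalisable. By Lemma~\ref{lem:jordan}, the kernel of $j$ on each $N_{g'}$ is the maximal submodule $\ker S$. Write $f_{g,J}=\sum_{g'}j(z_{g'})$ with weight vectors $z_{g'}\in N_{g'}$, omitting the terms that are zero. If $g'$ is a maximal index, then $S(z_{g'})\ne0$, so by \eqref{eq:triangular} some $f_{g',J'}$ occurs in the sum. Hence $g$ is the only maximal index, and $S(z_g)=F_Jv_g$. Thus $S$ is surjective on every weight space of $N_g$. It is then injective, which proves (iii).

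If no root is resonant, the sums in (iv) are empty. If $I_\bullet=\emptyset$, their terms cannot cancel. Now let $\alpha$ be real and $\delta_{\alpha,n}(\zeta q^g)=0$. Since $\tilde\alpha\ne0$, there is $\gamma\in\Ym$ for which $2(\gamma,\alpha)/(\alpha,\alpha)$ is a positive integer. Adding multiples of $\gamma$ to $g$ makes $n$ as large as we like.

Multiply $\sigma^+(\zeta q^g)$ by the denominator of $\ch_\bullet$ and consider the coefficient of $e^{\rho-n\alpha}$. A contribution of sign $\sgn(w)$ requires
\[
n'\alpha'=n\alpha+w\rho-\rho\qquad\text{for some }\alpha'\in\cR_\circ^+,\ n'\ge1 .
\]
For large $n$ the right side has positive norm, so $\alpha'$ is real. Real roots have finitely many norms, so $n/n'$ is bounded, and $\alpha'$ lies in a finite set independent of $n$. Applying $d$ gives $n'=n\,d(\alpha)/d(\alpha')$, and hence
\[
n\Big(\frac{d(\alpha)}{d(\alpha')}\alpha'-\alpha\Big)=w\rho-\rho .
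\]
For large $n$ this forces $w=1$. So the coefficient is positive and (iv) fails. Finally, if $\bm c=\bm c'$, then $\delta_{\alpha_i,1}(\zeta)=0$ for $i\in I_\circ$.
\end{proof}

\section{Removing the Singular Values}\label{sec:log}
In this section we bound the poles of radial parts, and then trade poles for powers of $H$.

\subsection{Pole Orders}
\begin{proposition}\label{prop:poles}
Let $I$ be of finite type, and let $X\subset A$ be an irreducible hypersurface. For all $x$, $J$ and $g$, the pole order of $r^x_{J,g}$ along $X$ is at most
\[
\sum\frac{\pi(\rho-n\alpha)}{\pi(\rho)},
\]
summed over those $\alpha\in\cR_\circ^+$ and $n\in\Z\setminus\{0\}$ for which $\delta_{\alpha,n}(\zeta aq^g)$ vanishes on $X$. If $I_\bullet=\emptyset$ and $\tau=\id$, all poles are simple.
\end{proposition}
\begin{proof}
Let $\cO$ be the local ring of $X$. A non-trivial character of $A$ minus a nonzero constant is squarefree, so $\lambda=\zeta aq^g$ is a deformation over $\cO$. The claimed bound is $\dim\sigma^+(\lambda_0)+\dim\sigma^-(\lambda_0)$. By Theorem~\ref{thm:structure}, it suffices to prove it for the $N_g$-component $\sum_Jz_JF_Jv_g$ of $j^{-1}(f)$, where $f\in\cT_\mu$ is a basis vector.

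Over $k(A)$ we have $\cT\cong\bigoplus_{g'}N_{g'}$. So there is a functional $p$ on $\cT_g$ with $p(f_g)=1$ and kernel $\sum_iF_i\cT_{g+\alpha_i}$, and
\[
\sum_JS_{g-\mu}(\lambda)_{J',J}\,z_J=p(E_{J'}f)\qquad(|J'|=g-\mu).
\]
The vectors $E_{J'}f$ are regular. By Lemma~\ref{lem:jantzen}, it remains to prove the two claims below.

Let $\Gamma\ni g$ be a finite union of sets $\{g':g'\le h\}$ with $h\in\Ym$, and let $\cT^\Gamma$ be spanned by the $f_{g',J}$ with $g'\in\Gamma$. Over $k(A)$ this is $\sum_{g'\in\Gamma}\uq f_{g'}$. So it is a submodule over $k[A]$ as well. It has finite-dimensional weight spaces and the character of $\bigoplus_{g'\in\Gamma}N_{g'}$. Every vector lies in such a submodule.

\smallskip
\noindent\textbf{Claim 1.} \emph{The functional $p$ has at most a simple pole along $X$.}

This functional is the extremal projector, and we can express it through $C$:
\[
p(f')f_g=\prod_{g'\in\Gamma,\ g'>g}\frac{C-\omega(g')}{\omega(g)-\omega(g')}\,f'\qquad(f'\in\cT^\Gamma_g).
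\]
Up to a unit, the denominator for $g'=g+\gamma$ is the squarefree function $\lambda(\gamma)^2q^{2(\rho,\gamma)+(\gamma,\gamma)}-1$. Suppose that those for $\gamma_1$ and $\gamma_2$ both vanish on $X$. Since $X$ has codimension one, $n_1\gamma_1=n_2\gamma_2$ for some positive integers $n_1,n_2$. Comparing powers of $q$ gives $n_1(\gamma_1,\gamma_1)=n_2(\gamma_2,\gamma_2)$. The form is definite on $Q$, so $\gamma_1=\gamma_2$.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $\dim\sigma^-(\lambda_0)=0$, then $p$ is regular along $X$.}

Work over the residue field of $\cO$. By Lemma~\ref{lem:jantzen}(ii) and the character of $\cT^\Gamma$, the module $L(\lambda_0)$ occurs exactly once in $\cT^\Gamma$. So it does not occur in $M=\cT^\Gamma/\uq f_g$. The quotient of $M$ by the submodule generated by all $M_\nu$ with $\nu>g$ then has no vector of weight $\lambda_0$, since such a vector would be a highest weight vector. Hence $M_g=\sum_iF_iM_{g+\alpha_i}$. By Nakayama's lemma,
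\[
\cT^\Gamma_g=\cO f_g+\sum_iF_i\cT^\Gamma_{g+\alpha_i}
\]
holds over $\cO$. So $p$ takes values in $\cO$.

\smallskip
This proves the bound. In the split case $\pi=1$, and at most one of the functions $\delta_{\alpha,n}(\zeta aq^g)$ vanishes on $X$, because distinct positive roots give non-proportional characters of $A$.
\end{proof}

\begin{lemma}\label{lem:o}
Let $I$ be of finite type. The function $o(g)$ from \eqref{eq:o} is a constant, and
\[
\dim\sigma^+(\zeta q^g)+\dim\sigma^-(\zeta q^g)\le o(g)=\dim\sigma^+(\zeta q^{g'})\qquad\text{for some }g'\in\Ym .
\]
\end{lemma}
\begin{proof}
The set $\cR(g)$ is $W_\bullet$-stable. So $\sum_{\alpha\in\cR(g)}\pi\circ s_\alpha$ is a $W_\bullet$-anti-invariant polynomial, homogeneous of the same degree as $\pi$. It is therefore a constant multiple of $\pi$.

A root $\alpha\in\cR_\circ^+$ lies in $\cR(g)$ if and only if $\delta_{\alpha,n}(\zeta q^g)=0$ for some integer $n=n_\alpha$, which is then unique. Choose a homomorphism $v:k^\times\to\Q$ with $v(q)=1$, and view $v\circ\zeta$ as a vector in $Y\otimes\Q$. Put $\xi=\rho+g+v\circ\zeta$. Then $\xi-\rho$ is orthogonal to $Q_\bullet$, and $s_\alpha\xi=\xi-n_\alpha\alpha$. Evaluating at $\xi$ gives
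\[
o(g)=\sum_{\alpha\in\cR(g)}\frac{\pi(\rho-n_\alpha\alpha)}{\pi(\rho)}=\dim\sigma^+(\zeta q^g)+\dim\sigma^-(\zeta q^g)+\#\{\alpha:n_\alpha=0\}.
\]
The sum of all roots in $\cR_\circ^+$ lies in $Q\cap\Ym$ and has positive inner product with each of them. Add a large multiple of it to $g$ to obtain $g'$. Then $\cR(g')=\cR(g)$, and all $n_\alpha$ become positive.
\end{proof}

\subsection{Adjoining a Logarithm}
Let $\uq[H]=\bigoplus_{l\ge0}H^l\uq$ be the Ore extension defined by $[H,x]=d(\beta)x$ for $x\in\uq_\beta$.

\begin{theorem}\label{thm:log}
We have $\uq[H]=\uqb\,\uq^0[H]\,\uqb'$. If $I$ is of finite type, the least $m$ with
\begin{equation}\label{eq:orderm}
\uq\subset\sum_{l=0}^m\uqb\,\uq^0H^l\,\uqb'
\end{equation}
is $o:=\max_go(g)$.
\end{theorem}
\begin{proof}
Let $\cO=k[[u]]$ and $a=e^{ud}$, so that $\Ad(a^{-1})(x)=e^{-uH}xe^{uH}$. Write $\mathcal X$ for the domain of $\sm$. No $\delta_{\alpha,n}(\zeta aq^g)$ with $\alpha\in\cR_\circ^+$ is zero in $\cO$. Hence $\sm_a:\cO\otimes\mathcal X\to\cO\otimes\uq$ becomes bijective over $k((u))$, and its cokernel $\mathcal K$ is a torsion module.

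Define $\ct:k((u))\otimes\uq\to\uq[H]$ by sending $\xi$ to the constant term of $e^{uH}\xi$. This map is surjective, it is the identity on $\uq$, and its kernel is $u\cO\otimes\uq$. Moreover,
\begin{equation}\label{eq:ct}
\ct\big(\sm_a(u^{-l}B_J\otimes K_g\otimes b)\big)=\tfrac1{l!}B_JH^lK_gb\qquad(l\ge0),
\end{equation}
and the left side is zero for $l<0$. This proves the first statement.

Since $H$ commutes with $\bL$, the elements \eqref{eq:ct} with $l\le m$ span the right side of \eqref{eq:orderm}. So \eqref{eq:orderm} is equivalent to
\[
\cO\otimes\uq\subset\sm_a(u^{-m}\cO\otimes\mathcal X)+u\cO\otimes\uq,
\]
that is, to $u^m\mathcal K=u^{m+1}\mathcal K$. It therefore suffices to show that, in finite type, $o$ is the least $m$ with $u^m\mathcal K=0$.

Fix $g$, and let $\Pi$ be the product of the functions $\delta_{\alpha,n}(\zeta aq^g)^{\pi(\rho-n\alpha)/\pi(\rho)}$ on $A$, taken over the finitely many pairs with $\alpha\in\cR_\circ^+$, $n\ne0$ and $\delta_{\alpha,n}(\zeta q^g)=0$. By Proposition~\ref{prop:poles}, $\Pi\,r^x_{J,g}$ has no pole along any hypersurface through $1\in A$. As $A$ is smooth, it is regular at $1$. At $a=e^{ud}$, the valuation of $\Pi$ is $\dim\sigma^+(\zeta q^g)+\dim\sigma^-(\zeta q^g)$, which is at most $o$ by Lemma~\ref{lem:o}. Hence $u^o\mathcal K=0$.

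By Lemmas~\ref{lem:o} and~\ref{lem:jantzen}(i), some $S_\beta(\zeta e^{ud}q^{g'})^{-1}$ has a pole of order exactly $o$. Its columns are the $N_{g'}$-components of the $j^{-1}(f_{g',J})$ with $|J|=\beta$. By Theorem~\ref{thm:structure}, no smaller power of $u$ kills $\mathcal K$.
\end{proof}

\subsection{Matrix-Spherical Functions}
Let $V$ be a $\uqb$-module and $W$ a $\uqb'$-module. Let $\Phi:\uq\to\Hom(W,V)$ be linear with $\Phi(bxb')=b\Phi(x)b'$, and put $(x\triangleright\Phi)(y)=\Phi(yx)$. If the entries of $\Phi$ are matrix elements of finite-dimensional modules with weights $q^\mu$, then $\Phi$ restricts on $\uq^0$ to a Laurent polynomial $\Res\Phi=\sum_\mu\Phi_\mu e^\mu$, where $e^\mu(h)=q^{(h,\mu)}$. Define $\partial e^\mu=d(\mu)e^\mu$.

\begin{corollary}\label{cor:msf}
Let $x\in\uq$.
\begin{enumerate}
\item For $h\in\Ym$ outside finitely many restricted root hyperplanes,
\[
(x\triangleright\Phi)(K_h)=\sum_{J,g}B_J\,\Phi(K_{h+g})\,r^x_{J,g}(q^h).
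\]
In finite type, the pole orders of this $q$-difference operator obey the bound of Proposition~\ref{prop:poles}, which does not involve $x$, $V$ or $W$.
\item In finite type there are $b_{J,g,l}\in\uqb'$, almost all zero and depending only on $x$, such that every $\Phi$ with a Laurent polynomial restriction as above satisfies
\[
\Phi(x)=\sum_{J,g}\sum_{l=0}^{o}B_J\,(\partial^l\Res\Phi)(g)\,b_{J,g,l} .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply $\Phi$ to \eqref{eq:Khx}. For (ii), let $H$ act by $d(\mu)$ on vectors of weight $q^\mu$. On the finitely many modules involved, $H$ acts as an element of $\uq^0$. So $\Phi$ extends equivariantly to $\uq[H]$, with $\Phi(H^lK_g)=(\partial^l\Res\Phi)(g)$. Now apply Theorem~\ref{thm:log}.
\end{proof}

For $\uqb=\uqb'$ and $x$ in the centraliser of $\uqb$, part (i) describes the operators from which the difference equations of \cite[\S6]{MS25} are obtained by conjugation. Part (ii) turns the injectivity of restriction proved in \cite[\S4]{MS25} into a reconstruction formula.

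\section{Examples}\label{sec:examples}
\subsection{Type $\mathsf{AI}_1$}
Let $Y=\Z\alpha$ with $(\alpha,\alpha)=2$, and let $B=F+cEK^{-1}+sK^{-1}$. Put $t=\zeta(\alpha)q^{(h,\alpha)}$. Proposition~\ref{prop:key} for $b=B'$ and $f=f_h$ reads
\[
\zeta(\alpha)BK_h-t^{-1}K_hB'=(t-t^{-1})K_hF+(\zeta(\alpha)s-t^{-1}s')K_{h-\alpha}.
\]
The factor $t-t^{-1}$ is the first Shapovalov determinant. By Theorem~\ref{thm:global}, $\uq=\uqb\uq^0\uqb'$ if and only if $c'/c\notin q^{2\Z}$. In all other cases $o=1$. For $\uqb=\uqb'$, the simplest use of $H$ is $2F=B+BH-HB-sK^{-1}$.

\subsection{Type $\mathsf{AI}_2$}
Let $\beta=2\alpha_1+\alpha_2$. For words of this weight, the recursion in \cite[\S4]{MS25} divides by a function that vanishes on a hyperplane orthogonal to $\beta$. These poles cancel, by Theorem~\ref{thm:regular}. Indeed,
\[
D_\beta\doteq\delta_{\alpha_1,1}^2\,\delta_{\alpha_1,2}\,\delta_{\alpha_2,1}\,\delta_{\alpha_1+\alpha_2,1}.
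\]
For $\uqb=\uqb'$ we have $o=3$. More generally, a quasi-split pair of finite type has $\pi=1$ and $o(g)=\#\cR(g)$, so $o=\#\cR^+$ when $\uqb=\uqb'$.

\subsection{Types $\mathsf{BII}_n$ and $\mathsf{DII}_n$}
Let $\uqb=\uqb'$, so that $\cR(0)=\cR_\circ^+$. In type $\mathsf{BII}_n$ we have $\cR_\circ^+=\{e_1,e_1\pm e_j\}$, and $\pi$ is odd in each of $x_2,\dots,x_n$. The terms of $e_1+e_j$ and $e_1-e_j$ in \eqref{eq:o} cancel, and $e_1$ contributes $1$. Hence $o=1$.

In type $\mathsf{DII}_n$ with $n\ge3$, the set $\cR_\circ^+=\{e_1\pm e_j\}$ is one $W_\bullet$-orbit, and $\pi$ is a multiple of the Vandermonde determinant of $x_2^2,\dots,x_n^2$. The quotients $\pi\circ s_\alpha/\pi$ are the Lagrange basis polynomials for these nodes, evaluated at $x_1^2$, and each occurs twice. Hence $o=2$.

\section{Outlook}\label{sec:outlook}
Three points are left open. In infinite type with $I_\bullet\ne\emptyset$, we do not know whether a resonant imaginary root always forces $\uq\ne\uqb\uq^0\uqb'$; there the criterion has to be used in the form of Theorem~\ref{thm:global}(iv). Also in infinite type, we prove no bound on the power of $H$, since the growth argument in Lemma~\ref{lem:jantzen} needs finitely many roots. Finally, for a single $x$ and a value $h$ on a singular hyperplane, Theorem~\ref{thm:structure} reduces the question whether $K_hx\in\uqb\uq^0\uqb'$ to membership in the submodule $\sum_g\uq f_g$ of $\cT$. We have not computed the character of this submodule.

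\end{document}
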